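# A short proof that only a disc can hold a uniformly rotating vortex patch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roulley recently proved that a bounded simply connected planar domain with real-analytic boundary that carries a uniformly rotating vortex patch is a disc. We give a short direct proof, based on the sign of the stream function. It needs no regularity of the domain or of the patch, which settles a problem left open by Roulley. It also covers unbounded domains and all bounded, nonnegative, compactly supported vorticities. A second short argument removes the boundary hypothesis from his theorem on circular point vortex orbits.

## 1. Introduction

We identify $\mathbb R^2$ with $\mathbb C$ and write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $R_\theta x=e^{i\theta}x$. A domain is a nonempty connected open set. In a simply connected domain $D\ne\mathbb C$ with Dirichlet Green function $G$, the Euler equations read

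$$
\partial_t\omega+\nabla^\perp\Psi\cdot\nabla\omega=0,\qquad
\Psi(t,x)=\frac1{2\pi}\int_D G(x,y)\,\omega(t,y)\,dy .
$$

By a *solution* on $(0,T)$ we mean a weak solution: for every $\zeta\in C_c^\infty(D)$,

$$
\frac{d}{dt}\int\omega\,\zeta\,dx=\int\omega\,\nabla^\perp\Psi\cdot\nabla\zeta\,dx
\tag{1}
$$

in the sense of distributions on $(0,T)$. Yudovich solutions, and in particular vortex patches, satisfy (1).

### Previous results

Uniformly rotating patches exist in the disc, by work of de la Hoz, Hassainia, Hmidi and Mateu [2]. Several rigidity theorems fix the fluid domain to be the plane or the disc, and show that the *vorticity* is radial for certain angular velocities [3, 4, 5, 6]. Roulley proved that rotation also forces the *fluid domain* to be radial.

> **Theorem** (Roulley [1, Theorem 1.1]). Let $D$ be a bounded simply connected domain with real-analytic boundary. Suppose that the Euler equations in $D$ have a nontrivial solution $\omega(t)=\mathbf 1_{R_{\Omega t}P}$, where $\Omega\neq0$ and $P\Subset D$ is nonempty, open and simply connected. Then $D$ is a disc centered at the origin.

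This is the principal result of [1], and I know of no other proof of it. The argument there depends essentially on analyticity, and the case of less regular boundaries is left as an open problem [1, Remark 1.1(3)]. The construction of quasi-periodic patches in [1] is an independent result and is not discussed here.

### What is new

We give a shorter proof of a stronger statement.

> **Theorem 1.** Let $D\neq\mathbb C$ be a simply connected domain. Let $\omega_0\ge0$ be bounded, measurable, not almost everywhere zero, and compactly supported in $D$. Suppose that, for some $\Omega\ne0$ and $T>0$,
> $$\omega(t,x)=\omega_0(R_{-\Omega t}x)$$
> solves the Euler equations in $D$ on $(0,T)$. Then $D$ is a disc centered at the origin.

Taking $\omega_0=\mathbf 1_P$ gives Roulley's theorem. In Theorem 1 the boundary of $D$ is arbitrary, the patch may be rough, disconnected or have holes, and the rotation need only last for a short time.

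We keep the opening idea of [1, Lemma 2.2]: in the rotating frame, the stream functions at two times differ by a harmonic function, and this function must be constant. We prove this directly from (1).

From that point, [1] argues by contradiction with a continuum of angles. It constructs transversal boundary arcs using the signed distance function, and extends the stream function across $\partial D$ by Schwarz reflection. It then propagates the constant along the rotated analytic boundaries and evaluates it by intersecting Jordan curves. It concludes with the inverse function theorem, unique continuation and Stokes' theorem.

We replace all of this by one observation. *Whatever the constant is, negativity of the stream functions forces $D$ and its rotated copy to be nested.* A single irrational angle then finishes the proof.

## 2. The rotating frame

This section only records standard facts and changes variables.

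Let $\Phi$ be a conformal map of $D$ onto the unit disc. Then

$$
G(x,y)=\log\left|\frac{\Phi(x)-\Phi(y)}{1-\overline{\Phi(y)}\,\Phi(x)}\right|=\log|x-y|+K(x,y),
$$

where $K$ is smooth on $D\times D$ and harmonic in $x$. The formula shows that $G<0$. The sets $\{|\Phi|\le s\}$ with $s<1$ are compact, so $|\Phi(x)|\to1$ as $x$ tends to any point of $\partial D$. Hence $G(x,y)\to0$ there, uniformly for $y$ in a compact subset of $D$. No boundary regularity is involved.

Assume the hypotheses of Theorem 1, and let $S=\operatorname{supp}\omega_0$. Decrease $T$ so that $R_{\Omega t}S\subset D$ for $0\le t\le T$. For such $t$, put $\theta=\Omega t$ and $D_\theta=R_{-\theta}D$. Thus $D_0=D$ and $S\subset D_\theta$. For $x\in D_\theta$ define

$$
\phi_\theta(x)=\Psi(t,R_\theta x)=\frac1{2\pi}\int\Big(\log|x-y|+K(R_\theta x,R_\theta y)\Big)\,\omega_0(y)\,dy .
$$

The logarithmic term gives a $C^1$ function independent of $\theta$. The other term is smooth in $(\theta,x)$ and harmonic in $x$. Together with $\omega_0\ge0$ and the properties of $G$, this gives:

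**(a)** $\phi_\theta<0$ in $D_\theta$, and $\phi_\theta$ extends continuously by $0$ to $\partial D_\theta$.

**(b)** $\phi_\theta-\phi_0$ is harmonic in $D\cap D_\theta$.

Substitute $x\mapsto R_\theta x$ in (1) and write $g=\zeta\circ R_\theta$. The left side becomes $\int\omega_0\,\Omega x^\perp\cdot\nabla g\,dx$, and the right side becomes $\int\omega_0\nabla^\perp\phi_\theta\cdot\nabla g\,dx$. Both are continuous in $t$, so they agree for every $t\in[0,T]$. Since $\zeta$ is arbitrary and only the values of $g$ near $S$ matter, we obtain:

**(c)** For every function $g$ that is smooth in a neighborhood of $S$,
$$
\int\omega_0\,\big(\nabla^\perp\phi_\theta-\Omega x^\perp\big)\cdot\nabla g\,dx=0 .
$$

## 3. Proof of Theorem 1

Since $\Omega\ne0$, we can fix $t\in(0,T)$ so that $\theta=\Omega t$ is an irrational multiple of $\pi$. Put

$$
U=D\cap D_\theta\supset S,\qquad h=\phi_\theta-\phi_0 .
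$$

**Step 1: $h$ is constant on some component $V$ of $U$.**

A point outside $U$ lies outside one of the simply connected domains $D$ and $D_\theta$, so no closed curve in $U$ winds around it. By (b) and Cauchy's theorem, the holomorphic function $\partial_1h-i\partial_2h$ therefore has a primitive $F$ on $U$. The function $g=\operatorname{Im}F$ satisfies $\nabla g=\nabla^\perp h$. Use this $g$ in (c), for the angles $\theta$ and $0$, and subtract:

$$
0=\int\omega_0\,\nabla^\perp h\cdot\nabla g\,dx=\int\omega_0\,|F'|^2\,dx .
$$

Thus $F'$ vanishes on a set of positive measure, and hence identically on some component $V$ of $U$. So $h$ equals a constant $c$ on $V$, and by continuity on $\overline V$.

**Step 2: $D_\theta\subset D$ or $D\subset D_\theta$.**

Suppose that $c\ge0$, and let $x\in\overline V\cap D_\theta$. Then $x\in\overline D$, and (a) gives

$$
\phi_0(x)=\phi_\theta(x)-c<0 .
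$$

Since $\phi_0=0$ on $\partial D$, we get $x\in D$, so $x\in\overline V\cap U=V$. Hence $V$ is both open and closed in the connected set $D_\theta$, and $D_\theta=V\subset D$. If $c\le0$, exchanging the roles of the two domains gives $D\subset D_\theta$.

**Step 3: $D$ is a disc.**

By Step 2, one of the irrational rotations $R_{\pm\theta}$ maps the closed set $\mathbb C\setminus D$ into itself. Each forward orbit of such a rotation is dense in its circle. So $\mathbb C\setminus D$, and therefore $D$, is invariant under all rotations about $0$. Being simply connected, $D$ contains the inside of every circle that it contains. As $D$ is open and $D\neq\mathbb C$, it is a disc centered at $0$. ∎

### Remarks

1. The proof in [1] starts from the contour equation, which says that $\phi_\theta-\frac\Omega2|x|^2$ is constant on $\partial P$. If that is taken as the definition of a rotating patch, then $h$ is constant on $\partial P$. Step 1 then follows from the maximum principle and the identity theorem, as in [1, Lemma 2.2], and Steps 2 and 3 are unchanged. Our version of Step 1 avoids any discussion of $\partial P$. Testing the rotating-patch equation against a well-chosen divergence-free field is also the method of [4], where it serves a different purpose.

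2. The sign condition on $\omega_0$ cannot simply be dropped. The following example is a locally radial flow; see [7] for this notion and for more elaborate rotating flows with compact support. Let $D$ contain the disc $B(0,2a)$. Take a radial function $\chi\in C_c^\infty(B(0,2a))$ equal to $\frac\Omega2|x|^2$ on $B(0,a)$. Take a nonzero $\eta\in C_c^\infty(B(0,a))$ that is radial about a point other than $0$. Then $\psi=\chi+\eta$ satisfies
$$
\nabla^\perp\big(\psi-\tfrac\Omega2|x|^2\big)\cdot\nabla\Delta\psi=0 .
$$
Indeed, in $B(0,a)$ the left side is $\nabla^\perp\eta\cdot\nabla\Delta\eta=0$, and off the support of $\eta$ we have $\psi=\chi$, which is radial. Hence $\Psi(t,x)=\psi(R_{-\Omega t}x)$ defines a nonstationary, uniformly rotating flow in $D$, whatever the shape of $D$.

## 4. Circular point vortex orbits

This section is independent of the proof above. A point vortex of strength $\Gamma\neq0$ in $D$ obeys $\dot\xi=\frac{\Gamma}{4\pi}\nabla^\perp H(\xi)$, where

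$$
H(z)=K(z,z)=\log\frac{|\Phi'(z)|}{1-|\Phi(z)|^2}
$$

is the Robin function. It does not depend on the choice of $\Phi$, and it is constant along orbits.

Using the Liouville equation for $H$, Roulley showed that a bounded simply connected $C^1$ domain with a circular orbit is a disc [1, Theorem 1.2]. He conjectured that the $C^1$ hypothesis can be removed [1, Remark 1.2]. We confirm this by looking at the extreme points of $|\Phi|$ on the orbit, as in Jack's lemma [8].

> **Theorem 2.** Let $D\ne\mathbb C$ be a simply connected domain. If $H$ is constant on a circle $C\subset D$ of positive radius, then $D$ is a disc concentric with $C$. In particular, this holds if $C$ is a point vortex orbit.

*Proof.* Translate so that $C=\{|z|=r\}$, and let $H=\lambda$ on $C$. By simple connectivity, $D$ contains the closed disc $B=\{|z|\le r\}$. Choose $\Phi$ with $\Phi(0)=0$. Then $f(z)=\Phi(z)/z$ is holomorphic and zero-free in $D$.

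Let $|\Phi|$ attain its maximum $M$ on $C$ at $z_1$, and its minimum $m$ on $C$ at $z_2$. Thus $0<m\le M<1$. By the maximum and minimum modulus principles, $|f|$ attains its maximum over $B$ at $z_1$ and its minimum over $B$ at $z_2$. Write $\partial_\rho$ for the radial derivative. On $C$ we have $\partial_\rho|\Phi|=|f|+r\,\partial_\rho|f|$, so

$$
\partial_\rho|\Phi|(z_1)\ge \frac Mr,\qquad \partial_\rho|\Phi|(z_2)\le \frac mr .
$$

The set $\{|\Phi|<m\}$ is connected, contains $0$ and misses $C$, so it lies inside $C$. Therefore $\partial_\rho|\Phi|(z_2)\ge0$.

The gradient of $|\Phi|$ has length $|\Phi'|$, and its angular component vanishes at $z_1$ and $z_2$. Hence $|\Phi'|=\partial_\rho|\Phi|$ at both points. Since $|\Phi'|=e^\lambda(1-|\Phi|^2)$ on $C$, we obtain

$$
\frac{M}{1-M^2}\le re^{\lambda}\le\frac{m}{1-m^2}.
$$

The function $s/(1-s^2)$ is strictly increasing on $(0,1)$, so $M=m$. Thus $|f|$ is constant on $B$, and $f$ is constant on $D$. So $\Phi$ is linear and $D$ is a disc centered at $0$. ∎
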